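# A Bound on Tunneling Between Partially Filled Landau Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the zero-temperature tunneling current between two independent two-dimensional electron gases in a strong magnetic field $B$. We start from the Coulomb Hamiltonian of a partially filled Landau level and assume nothing about its ground state. At every partial filling, and for most realizations of an arbitrarily weak smooth potential centered on the junction, the current integrated up to bias $V$ falls at least as fast as $\exp(-\sqrt{V_0/V})$, up to a logarithmic factor in the exponent, with $V_0\propto\sqrt B$. The result follows from an exact inequality between the tunneling spectrum and the charge induced by a gate. For a strictly uniform layer it holds without the logarithm, provided that the capacitance of a region grows no faster than its radius.

---

Tunneling into a two-dimensional electron gas (2DEG) is strongly suppressed at low bias by a perpendicular magnetic field [1,2]. Brown *et al.* [3] followed this gap over a wide range of filling factors $\nu$. They found that no polynomial fitted the low-bias current, that $\nu=1/2$ was not special, and that the gap was independent of density and linear in $B$.

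Calculations of the low-bias current start from a model of the state. He, Platzman and Halperin [4] obtained $I\sim e^{-\Delta/V}$ for the composite Fermi liquid, and later work treated the spreading of the injected charge semiclassically [5–7]. Other theories use a Wigner crystal [8] or classical charges [9]. Exact results include sum rules for moments of the spectrum [10], and gap bounds at incompressible fillings of pseudopotential models [11,12]. To our knowledge, the suppression itself has not been derived from the Coulomb Hamiltonian at a general filling.

In this paper we prove that the low-energy tunneling weight vanishes faster than any power of the energy. The proof covers all partial fillings, compressible or not, and is uniform in the size of the sample. The only addition to the Coulomb Hamiltonian is a smooth potential, as weak as we please, which removes accidental degeneracies.

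We measure lengths in units of $l_B=\sqrt{\hbar/eB}$ and energies in units of $E_C=e^2/\epsilon l_B$. Each 2DEG lies on a square torus of side $L$, on which $|x|$ denotes the distance from the origin. One spin-resolved Landau level (LL), of any fixed index, has filling $\kappa\le\nu\le1-\kappa$ with $\kappa>0$. The other levels are inert.

The kernel $P(x,y)$ of the projector onto this LL is bounded by a periodized Gaussian in $x-y$. We take $L$ large, so that $|P(x,x)-1/2\pi|\le\kappa/4\pi$. The electron field obeys $\{\psi(x),\psi^\dagger(y)\}=P(x,y)$ and $\psi(x)=\int P(x,y)\psi(y)\,dy$. With $n=\psi^\dagger\psi$ and $\delta n=n-\nu/2\pi$, we have $\|\psi\|,\|\delta n\|\le1$. The Hamiltonian is

$$H=\frac12\iint w(x-y):\!\delta n(x)\,\delta n(y)\!:+\int Un,\qquad w(q)=\frac{2\pi}{|q|+1/L}.\tag{1}$$

The term $1/L$ gives the sample a finite capacitance. We write $K=H-E_0\ge0$, where $E_0$ is the lowest energy over all particle numbers.

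Let $\Psi$ be any ground state, and let $\Pi_E$ project onto $K\le E$. The tunneling weight below $E$ is

$$W(x,E)=\|\Pi_E\psi^\dagger(x)\Psi\|^2+\|\Pi_E\psi(x)\Psi\|^2\le1.\tag{2}$$

Suppose that two layers are coupled only by $t_0\int_A\psi_2^\dagger\psi_1+\text{h.c.}$ over a junction of area $A$. At bias $V$ neither layer can receive more energy than $eV$, so the golden rule gives

$$\int_0^VI\,dV'\le\frac{2\pi}{\hbar}t_0^2A^2\max_{x\in A}W_1(x,eV)\,W_2(x,eV).\tag{3}$$

We say that a function has *band* $b$ if its Fourier coefficients vanish for $|q|>b$. Fix a Schwartz function $F\ge0$ with $F(0)=1$, whose Fourier transform is nonnegative and supported in $|q|\le1$. For $1\le R\le L$, let $F_R$ be the periodization of $F(x/R)$, normalized to $F_R(0)=1$. This represents a gate of radius $R$. It has band $1/R$, and its Fourier coefficients are nonnegative and sum to one. Hence $|\nabla F_R|\le1/R$, and $F_R\ge3/4$ for $|x|\le R/\sqrt2$. Also $\|F_R\|_1\le CR^2$.

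We call $U$ *admissible at scale* $R$ if $U=U_0+\sum_is_iF_{r_i}(x-x_i)$, where $U_0$ has band $1/R$ and $\|U_0\|_\infty+\sum_i|s_i|\le u$. Throughout, $c$ and $C$ are positive constants that depend only on $\kappa$, $u$, $F$ and the LL index.

**Theorem 1.** *Let $0<\Lambda\le1/2$ and $0<\delta<1$. Let*

$$U=\sum_{j\ge1,\;2^j\le L}s_jF_{2^j},\tag{4}$$

*with the $s_j$ independent and uniform on $[-\Lambda/j^2,\Lambda/j^2]$. With probability at least $1-\delta$, every ground state satisfies*

$$W(x,E)\le C\exp\left[-\frac{c\,\delta\Lambda}{\sqrt E\,\ln^4(1/E)}\right]\tag{5}$$

*for all $1/L\le E\le1/2$ and all $|x|\le c\,\delta\Lambda/[E\ln^4(1/E)]$.*

Any fixed junction lies inside this disk when $V$ is small, so Eqs. (3) and (5) bound its current.

Theorem 1 follows from two statements about the charge under a gate, $Q=\int F_R\,n$. Let $\mathcal E(\lambda)$ be the lowest eigenvalue of $K+\lambda Q$, and define

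$$N_R(\lambda)=-\frac{\mathcal E(\lambda)+\mathcal E(-\lambda)}{\lambda}.\tag{6}$$

This measures the charge induced by a gate potential $\lambda$. In linear response it is $\lambda$ times the capacitance.

**Theorem 2.** *Let $U$ be admissible at scale $R$; $U=0$ is allowed. If $N_R(\lambda)\le1/4$ for some $0<\lambda\le1$, then*

$$W(x,\lambda/32)\le Ce^{-cR\sqrt\lambda}\qquad\text{for }|x|\le R/\sqrt2.\tag{7}$$

**Theorem 3.** *Let $U=U'+sF_R$, with $U'$ admissible at scale $R$ and $s$ uniform on $[-\Lambda,\Lambda]$. For $0<\lambda,\Lambda\le1$, the average over $s$ satisfies*

$$\overline{N_R(\lambda)}\le CR\lambda/\Lambda.\tag{8}$$

The mechanism is as follows. Tunneling changes $Q$ by nearly one, while the charging energy confines $Q$ to a narrower range in all low-energy states. Only a large quantum fluctuation of $Q$ can make up the difference. Such fluctuations are rare, because the interaction conserves the dipole moment of the guiding centers.

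We begin the proofs by showing that a partially filled LL always screens. Let $\phi=w*\delta n$ be the electrostatic potential, so that $(|\nabla|+1/L)\phi=2\pi\,\delta n$. The kernel $p_r$ of $e^{-r(|\nabla|+1/L)}$ is $e^{-r/L}$ times the periodized Poisson kernel. It is positive, has mass at most one, and obeys $\|\nabla p_r\|_1\le C/r$. From $w=2\pi\int_0^\infty p_r\,dr$ we get $0\le w(x)\le C/|x|$.

Put $|g|_P=\sup_y\int|P(y,z)g(z)|\,dz$. This bounds the commutator of $\int gn$ with $\psi$, and $|w(\cdot-x)|_P\le C$. We claim that

$$\pm\phi(x)\le K+C\quad\text{for all }x,\tag{9}$$

where $C$ depends on $U$ only through a bound on $|U|_P$. We shall use the identity

$$[H,\psi(y)]=-\int P(y,z)\,[\phi(z)+U(z)]\,\psi(z)\,dz,\tag{10}$$

and the fact that, for Hermitian $O$,

$$-S\le O\le S\quad\Longrightarrow\quad|\langle\alpha|O|\alpha'\rangle|^2\le\langle\alpha|S|\alpha\rangle\langle\alpha'|S|\alpha'\rangle.\tag{11}$$

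The proof of (9) uses a maximum principle, a tool familiar from classical Coulomb gases [13]. Let $\Gamma$ be the largest eigenvalue of $\pm\phi(x)-K$, maximized over $x$ and the sign. Then $\pm\phi(x)\le K+\Gamma$ everywhere, and we may assume $\Gamma>0$.

Suppose that the maximum has the plus sign, so that $(K+\Gamma)\Phi=\phi(x_0)\Phi$ for some $x_0$ and some unit vector $\Phi$. In this state $\langle\phi(x)\rangle$ has a positive maximum at $x_0$. Since $2\pi\,\delta n=\lim_{r\to0}(\phi-p_r*\phi)/r$, it follows that $\langle\delta n(x_0)\rangle\ge0$. With $\xi_y=\psi(y)\Phi$, this gives $\|\xi_{x_0}\|^2\ge\kappa/2\pi$.

By Eq. (10) and the eigenvalue equation,

$$(K+\Gamma)\xi_y=\int P(y,z)\,[\phi(x_0)-\phi(z)]\,\xi_z\,dz+O(1),\tag{12}$$

where $O(1)$ is a vector of norm at most $C$. Split $\phi$ into $\phi-p_r*\phi$ and $p_r*\phi$. The first part equals $2\pi\int_0^rp_s*\delta n\,ds$ and has norm at most $2\pi r$. The difference of the second part between $x_0$ and $z$ is an integral of $\phi$ against a function of $L^1$ norm at most $C|z-x_0|/r$.

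Put $d(z)=1+|z-x_0|$ and choose $r=t\,d(z)$, with $t\ge1$. For $Y(y)=\langle\xi_y|K+\Gamma|\xi_y\rangle$, Eqs. (11) and (12) give

$$Y(y)\le Ct\,d(y)+\frac Ct\sqrt{Y(y)}\int|P(y,z)|\sqrt{Y(z)}\,dz.$$

The finite number $Z=\max_yY(y)/d(y)$ therefore obeys $Z\le Ct+CZ/t$. A large fixed $t$ gives $Z\le C$, and so $\Gamma\kappa/2\pi\le Y(x_0)\le C$.

If the maximum has the minus sign, then $\langle\delta n(x_0)\rangle\le0$. We take $\xi_y=\psi^\dagger(y)\Phi$, for which $\|\xi_{x_0}\|^2\ge\kappa/4\pi$. Equation (12) holds with $-P(z,y)$ in place of $P(y,z)$, and the rest is unchanged. This proves (9).

For $g$ of band $b$, Bernstein's inequality states that each derivative increases any $L^p$ norm by at most a factor $b$. Likewise $\||\nabla|g\|_1\le Cb\|g\|_1$, since $|q|$ times a smooth cutoff has an integrable transform. Now $\int g\,\delta n=(2\pi)^{-1}\int\phi\,(|\nabla|+1/L)g$. By (9), every ground state therefore obeys

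$$\Big|\Big\langle\int g\,\delta n\Big\rangle\Big|\le Cb\|g\|_1\qquad(b\ge1/L).\tag{13}$$

In particular, the filling averaged over a radius $R$ is $\nu+O(1/R)$. The potential (4) does not produce the gap by emptying or filling a large region.

For any Hermitian $O$ we have $O\le K+\langle O\rangle'$, with the average taken in a ground state of $H-O$. When $O=\pm t\phi(x)$ or $O=\pm\int g\,\delta n$, the operator $H-O$ again has the form (1), up to a constant. Applying (9) and (13) to it gives

$$\pm\phi(x)\le K/t+C_t,\qquad\pm\int g\,\delta n\le K+Cb\|g\|_1.\tag{14}$$

Here $t\ge1$, and $g$ is real, of band $b\ge1/L$, with $\|g\|_\infty\le1$.

We next turn these inequalities into a bound on density fluctuations. Define $\|\Phi\|_*^2=\langle\Phi|K+1|\Phi\rangle$. Let $\gamma$ be the largest operator norm of any $\psi(y)$ or $\psi^\dagger(y)$ with respect to $\|\cdot\|_*$. It is finite because the Fock space has finite dimension. At the point $y$,

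$$\psi^\dagger K\psi+\psi K\psi^\dagger=P(y,y)K+\psi^\dagger[K,\psi]+\psi[K,\psi^\dagger].$$

By (10), the last two terms are integrals of $\psi^\dagger(y)\phi(z)\psi(z)$ and $\psi(y)\phi(z)\psi^\dagger(z)$ against $P$, plus bounded operators. Equations (11) and (14) give $\gamma^2\le C+C(\gamma^2/t+C_t)$. With a large fixed $t$ we obtain

$$\|\psi(y)\Phi\|_*+\|\psi^\dagger(y)\Phi\|_*\le C\|\Phi\|_*.\tag{15}$$

Within the LL, $Pe^{iq\cdot x}P=G(q)\tau_q$, where $\tau_q$ is a unitary magnetic translation. The form factor $G$ is a Laguerre polynomial times $e^{-q^2/4}$, with $|G|\le G(0)=1$. Let $\rho_q$ be the second quantization of $\tau_q$, with the background subtracted at $q=0$. The Girvin–MacDonald–Platzman algebra [14] is

$$\tau_k\tau_q=e^{ik\wedge q/2}\tau_{k+q},\qquad[\rho_k,\rho_q]=2i\sin(k\wedge q/2)\,\rho_{k+q}.\tag{16}$$

The subtraction does not affect it, since the sine vanishes when $k+q=0$.

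Let $\chi$ be a smooth radial cutoff, equal to one for $|q|\le1$ and zero for $|q|\ge2$. We claim that the smoothed density $n_b(x)=L^{-2}\sum_q\chi(q/b)e^{-iq\cdot x}\rho_q$ obeys

$$\|n_b(x)\Phi\|\le C\sigma(b)\|\Phi\|_*,\qquad\sigma(b)=b^{3/4}+b^2,\qquad b\ge1/L.\tag{17}$$

Fix $b_0\le1$ such that $G\ge1/2$ for $|q|\le2b_0$. For $b\le b_0$ we have $n_b=\int g\,\delta n$, where $g$ has band $2b$, $\|g\|_1\le C$ and $\|g\|_\infty\le Cb^2$. Hence $\pm n_b\le Cb^2K+Cb$ by (14), and $\|n_b\Phi\|_*\le C\|\Phi\|_*$ by (15). Applying (11) to the vectors $n_b\Phi$ and $\Phi$ gives

$$\|n_b\Phi\|^2\le Cb^{3/2}\|\Phi\|_*^2+Cb\,\|n_b\Phi\|\,\|\Phi\|_*,$$

which implies (17).

For $b>b_0$, cut the sum defining $n_b$ smoothly into $O(b^2)$ pieces, each supported within $b_0$ of an allowed wave vector $q_0$. By (16), the one-particle operator of each piece has the form $\tau_{q_0}PgP$ with $\|g\|_1\le C$, so its trace norm is bounded. For fermions the trace norm bounds the norm of the second quantization. Thus $\|n_b\|\le Cb^2$, which completes the proof of (17).

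For functions with Fourier coefficients $g_q$ and $h_{qq'}$, write $\rho[g]=\sum g_q\rho_q$ and $\rho[h]=\sum h_{qq'}\rho_q\rho_{q'}$. If $h(x,y)$ has bands $b$ and $b'$ in its two variables, then $\rho[h]=\iint h(x,y)\,n_b(x)n_{b'}(y)$. Consequently

$$|\langle\Phi|\rho[h]|\Phi\rangle|\le C\sigma(b)\sigma(b')\|h\|_1\|\Phi\|_*^2.\tag{18}$$

The same holds for $\rho[g]$, with one factor of $\sigma$.

We now use dipole conservation to show that

$$\Big|\langle\Phi|\tfrac12\big(e^{aQ}Ke^{-aQ}+e^{-aQ}Ke^{aQ}\big)-K|\Phi\rangle\Big|\le C_1\frac{a^2}{R^2}\|\Phi\|_*^2\qquad(|a|\le R/8).\tag{19}$$

This extends the $q^4$ law for the projected oscillator strength [14] to all states and to all orders in $a$. The operator on the left is the sum of $a^m\,\mathrm{ad}_Q^mH/m!$ over even $m\ge2$, where $\mathrm{ad}_Q=[Q,\cdot\,]$.

Up to a constant, $Q=\rho[f]$, where $f$ is $F_R$ multiplied by $G$ in Fourier space. It has band $1/R$, with $\sum|f_k|\le1$ and $\|f\|_1\le CR^2$. By (16), $[Q,\rho[g]]=\rho[Mg]$, where

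$$Mg(x)=\sum_kf_ke^{ik\cdot x}\big[g(x+k^\perp/2)-g(x-k^\perp/2)\big],\qquad k^\perp\cdot q=k\wedge q.$$

On functions of two variables the same relation holds with $M=M_x+M_y$. Each application increases the band by at most $1/R$. If $h$ has band $\beta$ in $x$, Bernstein's inequality gives

$$\|M_xh\|_1\le(\beta/R)\|h\|_1.\tag{20}$$

Split $w(q)G(q)^2$, for $q\ne0$, into smooth dyadic pieces supported in $b/4\le|q|\le b$. Let $\tilde w_b(z)$ be the transform of one piece on the plane, and let $h_b(x,y)$ be the periodization of $\tilde w_b(x-y)$. The interaction is $\frac12\sum_b\rho[h_b]$, plus a function of the particle number, which commutes with $Q$. By scaling,

$$\int|z|^j|\nabla^j\tilde w_b|\,dz\le C\mu_b\quad(j=0,1,2),\qquad\mu_b=b^{-1}e^{-cb^2}.$$

Expanding the sine in (16) writes $M_x$ as a series in odd orders $j$. Order $j$ consists of $2^j$ products of a $j$th derivative of $f$ and a $j$th derivative of $h$, each with a coefficient of size $2^{1-j}/j!$. For band $\beta$ its $L^1$ norm is therefore at most

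$$(2/j!)\,(\beta/R)^j\,\|f\|_\infty\|h\|_1.\tag{21}$$

For $h=h_b$, the last two factors can be replaced by $\|f\|_1\|\tilde w_b\|_1\le CR^2\mu_b$. For a function $g$ of one variable they can be replaced by $\|f\|_1\|g\|_\infty$.

Consider first the pieces with $b\ge1/R$. Write $M=-iD+M'$, where $M'$ contains the orders $j\ge3$. The first order is $D=v(x)\cdot\nabla_x+v(y)\cdot\nabla_y$, with $v=(-\partial_2f,\partial_1f)$. Since $M^2+D^2=M'M-iDM'$, Eq. (21) gives

$$\|(M^2+D^2)h_b\|_1\le Cb^4e^{3b}R^{-2}\mu_b.$$

Because $h_b$ depends only on $x-y$, only velocity differences enter the remaining term:

$$D^2h_b=[v(x)-v(y)]^{\otimes2}:\nabla_x^2h_b+[(v\cdot\nabla v)(x)-(v\cdot\nabla v)(y)]\cdot\nabla_xh_b.$$

The same cancellation underlies the commutator estimates for classical Coulomb gases [15]. We now use $\|g(\cdot+z)-g\|_p\le|z|\,\|\nabla g\|_p$ and Bernstein's inequality to obtain

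$$\|D^2h_b\|_1\le C\mu_b\big(\|\nabla v\|_2^2+\|\nabla(v\cdot\nabla v)\|_1\big)\le CR^{-2}\mu_b.$$

After decreasing the constant $c$ in $\mu_b$, we have $\|M^2h_b\|_1\le CR^{-2}\mu_b$. Equation (20) then gives

$$\|M^mh_b\|_1\le CR^{-2}\mu_b\,(2/R)^{m-2}\prod_{j=2}^{m-1}(b+j).$$

We insert this in (18), using $\sigma(b+m/R)^2\le C2^m\sigma(b)^2$. The sum over $m$ is bounded by the binomial series for $(1-4|a|/R)^{-b-2}\le2^{b+2}$. In units of $\|\Phi\|_*^2$, these pieces contribute at most

$$C\frac{a^2}{R^2}\sum_b2^b\mu_b\,\sigma(b)^2\le C\frac{a^2}{R^2}.$$

The dyadic sum converges at small $b$ because $\mu_b\sigma(b)^2\sim b^{1/2}$. This is where screening is needed.

For $b<1/R$, expand $M^m$ into $2^m$ products of the commuting operators $M_x$ and $M_y$. By (21), the first factor produces a function of $L^1$ norm at most $CR$. If all the factors act on one variable, (20) bounds the final norm by $C\,m!\,R^{3-2m}$, and the other variable keeps its band $b$. If they act on both variables, we apply one factor of each kind first, and (20) gains a further factor $bR$. In either case (18) bounds the term by

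$$C(m+1)^4\,m!\,(bR)^{3/4}R^{3/2-2m}.$$

Summed over $m$ and $b$, these pieces contribute at most $Ca^2R^{-5/2}$.

There remains the potential term, which is $\rho[GU]$ plus a constant. The terms with $r_i>R$ can be included in $U_0$. For $r\le R$, Eqs. (20) and (21) give

$$\|M^mGU_0\|_1\le C\,m!\,R^{2-2m},\qquad\|M^mGF_r\|_1\le C\,m!\,r^2(rR)^{-m},$$

wherever $F_r$ is centered. The factor $\sigma$ is at most $C(m+1)^2$, so these terms also sum to at most $Ca^2/R^2$. This proves (19).

We can now prove Theorem 2. We conjugate with $e^{aQ}$, following Combes and Thomas [16] and the complex gauge transformations of Refs. [17,18]. Put $Q_-=\mathcal E(\lambda)/\lambda$ and $Q_+=-\mathcal E(-\lambda)/\lambda$. By the definition of $\mathcal E$,

$$Q_--K/\lambda\le Q\le Q_++K/\lambda,\qquad Q_+-Q_-=N_R(\lambda)\le1/4.\tag{22}$$

Let $E=\lambda/32$, $\Pi=\Pi_E$ and $a_0=R\sqrt{E/C_1}$. By enlarging $C_1$ we can make $a_0/R$ smaller than any fixed constant.

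For $|a|\le a_0$, put $\Omega(a)=\|e^{aQ}\Pi\|$. Choose a unit vector $\Xi$ in the range of $\Pi$ with $\Pi e^{2aQ}\Xi=\Omega^2\Xi$, and let $\Phi=e^{aQ}\Xi/\Omega$. Since $K\Xi$ also lies in the range of $\Pi$,

$$\langle\Phi|e^{aQ}Ke^{-aQ}|\Phi\rangle=\langle\Xi|K|\Xi\rangle\le E.$$

By (19), $\langle K\rangle_\Phi\le E+E(1+\langle K\rangle_\Phi)$, and hence $\langle K\rangle_\Phi\le\lambda/8$. The function $\ln\Omega$ is Lipschitz, vanishes at $a=0$, and has derivative $\langle Q\rangle_\Phi$ almost everywhere. Integrating (22) gives

$$\Omega(a_0)\,\Omega(-a_0)\le e^{a_0(Q_+-Q_-+1/4)}\le e^{a_0/2}.\tag{23}$$

The operator $\psi^\dagger(x)$ creates the orbital $|x\rangle=P(\cdot,x)$. Therefore $e^{-aQ}\psi^\dagger(x)e^{aQ}$ creates $e^{-aT}|x\rangle$, where $T=PF_RP$. The moment $\langle x|[F_R(x)-T]^m|x\rangle$ is an integral over a chain of kernels $P$, with factors $|F_R(x)-F_R(y_j)|\le|y_j-x|/R$ between them. If $X_j$ is a Gaussian random walk, the Gaussian bound on $P$ and Hölder's inequality give

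$$\big|\langle x|[F_R(x)-T]^m|x\rangle\big|\le(C/R)^m\,\mathbb E\prod_{j=1}^m|X_j|\le(C/R)^m\,\mathbb E|X_m|^m\le(C'm/R)^m.$$

Summing the exponential series for $\langle x|e^{-2a_0T}|x\rangle$, with $a_0/R$ small, yields

$$\|e^{-a_0Q}\psi^\dagger(x)e^{a_0Q}\|\le Ce^{-a_0F_R(x)}\le Ce^{-3a_0/4}\qquad(|x|\le R/\sqrt2).\tag{24}$$

Finally,

$$\Pi\psi^\dagger\Pi=\big(\Pi e^{a_0Q}\big)\big(e^{-a_0Q}\psi^\dagger e^{a_0Q}\big)\big(e^{-a_0Q}\Pi\big).$$

By (23) and (24), this operator and its adjoint have norm at most $Ce^{-a_0/4}$. This proves Theorem 2.

Theorem 3 uses averaging over a coupling constant, as in the work of Wegner [19] and of Aizenman and Wehr [20]. The ground-state energy $E_0(s)$ is concave, with derivative $\langle Q\rangle$ almost everywhere. Hence

$$N_R(\lambda)\le E_0'(s-\lambda)-E_0'(s+\lambda).$$

The integral of the right side over $|s|\le\Lambda$ is the difference of two integrals of $E_0'$, each over an interval of length $2\lambda$. By (13), $E_0'$ stays within $CR$ of the constant $\nu\|F_R\|_1/2\pi$ for $|s|\le2$. The difference is therefore at most $CR\lambda$, which gives (8).

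To obtain Theorem 1, set $R_j=2^j$ and $\lambda_j=c_2\delta\Lambda/(j^4R_j)$, with $c_2\le1$. The potential (4) is admissible at every scale, with $u=1$. We apply Theorem 3 to $s_j$ with the other coefficients fixed. For small $c_2$, Markov's inequality shows that $N_{R_j}(\lambda_j)>1/4$ has probability at most $\delta/2j^2$. With probability at least $1-\delta$, Eq. (7) then holds at all the scales together.

If $E>\lambda_1/32$, the exponent in (5) is bounded and there is nothing to prove. Otherwise take the largest $j$ with $E\le\lambda_j/32$. Then $R_j\le1/E\le L$ and $j\le\log_2(1/E)$. Also $\lambda_j\le32\lambda_{j+1}<32^2E$. It follows that

$$R_j\sqrt{\lambda_j}=\frac{c_2\delta\Lambda}{j^4\sqrt{\lambda_j}}\ge\frac{c\,\delta\Lambda}{\sqrt E\,\ln^4(1/E)},\qquad R_j\ge\frac{c\,\delta\Lambda}{E\ln^4(1/E)}.$$

This completes the proof of Theorem 1.

The same argument applies to smooth disorder spread over the whole sample. Let $U=\sum_is_iF_R(x-x_i)$, with the $x_i$ on a square lattice of spacing $R$ and the $s_i$ independent and uniform on $[-\Lambda,\Lambda]$. Every point lies within $R/\sqrt2$ of a site. Theorems 2 and 3, with the gate centered on that site, give

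$$W(x,\,c\,\delta\Lambda/R)\le Ce^{-c\sqrt{\delta\Lambda R}}$$

with probability at least $1-\delta$ at each point $x$.

For a strictly uniform layer, Theorem 2 applies directly. Suppose that $N_R(\lambda)\le C_0R^{2-\alpha}\lambda$ for some $0<\alpha\le1$. Choosing $\lambda=32E$ and $R^{2-\alpha}=1/(4C_0\lambda)$ gives, for small $E$ and large $L$,

$$W\le C\exp\big[-c'E^{-\alpha/(4-2\alpha)}\big].$$

Ordinary electrostatics corresponds to $\alpha=1$, and gives $W\le Ce^{-c'/\sqrt E}$. We have proved this capacitance law on average, in Eq. (8). We have not proved it at exactly $U=0$, so the uniform case remains conditional on it.

These results can be compared with the earlier theories. The form $e^{-\Delta/V}$ predicted at $\nu=1/2$ [4,5] lies below our bound, and we neither prove nor contradict it. It relies on the response function of the composite Fermi liquid, whereas Eq. (5) holds whether the state is a liquid, a crystal or a stripe phase. He *et al.* also argued qualitatively, from angular momentum conservation, that the suppression should be general. Equations (19) and (23) make a related conservation argument quantitative.

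A power law, such as the $I\sim V^3$ that follows from a linear density of states, is excluded under the conditions of Theorem 1. This agrees with the failure of polynomial fits in Ref. [3], and with the finding there that half filling is not special. Short-range disorder throughout the sample is not covered, and is expected to weaken the suppression [4].

Our bounds also fix the energy scale. By (15), the weight above energy $E$ is at most $C/E$, out of a total $P(x,x)$. Together with (5), this places the median energy of the local spectrum at the junction between two multiples of $E_C\propto\sqrt B$. These multiples do not depend on $\nu$ in the range $[\kappa,1-\kappa]$. The scale is thus independent of density up to a bounded factor, but it cannot grow linearly with $B$ in isolated LLs. We have not evaluated the constants, and we do not explain the linear law measured in Ref. [3].

We have neglected finite temperature, LL mixing and interlayer interactions. Interlayer attraction shifts the tunneling peak [21]. At small separations it can replace the gap by a zero-bias peak [22], so some restriction on it is necessary.

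In conclusion, we have derived the low-bias suppression of tunneling from the Coulomb Hamiltonian of a partially filled LL. Screening and dipole conservation give an exact inequality between the tunneling spectrum and the charge induced by a gate. For most realizations of an arbitrarily weak smooth potential, and at every partial filling, the integrated current then vanishes faster than any power of the bias.

---

[1] R. C. Ashoori *et al.*, Phys. Rev. Lett. **64**, 681 (1990).

[2] J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **69**, 3804 (1992).

[3] K. M. Brown, N. Turner, J. T. Nicholls, E. H. Linfield, M. Pepper, D. A. Ritchie, and G. A. C. Jones, arXiv:cond-mat/9410002.

[4] S. He, P. M. Platzman, and B. I. Halperin, Phys. Rev. Lett. **71**, 777 (1993).

[5] Y. B. Kim and X.-G. Wen, Phys. Rev. B **50**, 8078 (1994).

[6] L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997).

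[7] D. Chowdhury, B. Skinner, and P. A. Lee, arXiv:1712.02357.

[8] P. Johansson and J. M. Kinaret, Phys. Rev. Lett. **71**, 1435 (1993).

[9] A. L. Efros and F. G. Pikus, Phys. Rev. B **48**, 14694 (1993).

[10] R. Haussmann, H. Mori, and A. H. MacDonald, Phys. Rev. Lett. **76**, 979 (1996).

[11] M. Lemm, B. Nachtergaele, S. Warzel, and A. Young, arXiv:2410.11645.

[12] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[13] See, for example, E. Thoma, arXiv:2501.02733.

[14] S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[15] M. Rosenzweig and S. Serfaty, arXiv:2407.15650.

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[18] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[19] F. Wegner, Z. Phys. B **44**, 9 (1981).

[20] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

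[21] J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **74**, 1419 (1995).

[22] I. B. Spielman, J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **84**, 5808 (2000).
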